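# Complex rotation numbers of critical circle maps, and the size of bubbles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F:\mathbb R\to\mathbb R$ be an increasing homeomorphism with $F(x+1)=F(x)+1$, and put $F_t=F+t$. For $\omega=t+iy\in\mathbb H$, let $S_y=\{0\le\operatorname{Im}z\le y\}$ and
$$X_\omega=S_y\big/\big(z\sim z+1,\ \ x\sim F(x)+\omega\ \text{ for }x\in\mathbb R\big).$$
If $F$ is an analytic diffeomorphism, then $X_\omega\cong\mathbb C/(\mathbb Z+\tau\mathbb Z)$, the two identifications corresponding to $1$ and $\tau$. The number $\tau=\tau(\omega)\in\mathbb H$ is Arnold's *complex rotation number*.

A cycle is *parabolic* if its multiplier is $1$. The map $F_t$ is *hyperbolic* if it has cycles and none is parabolic; multiplier $0$ is allowed. When $\tau$ extends to $\mathbb R$, the *$p/q$-bubble* is $\{\tau(t):\operatorname{rot}F_t=p/q\}$, with $p,q$ coprime. Its *size* $\mathcal R(p/q)$ is the radius of the smallest closed disc in $\overline{\mathbb H}$ that is tangent to $\mathbb R$ at $p/q$ and contains it. For a diffeomorphism, put $D_F=\int_0^1|F''/F'|$.

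### Known results

All of the following concern analytic diffeomorphisms.

* Buff and Goncharuk [BG], building on work of Risler, Moldavskis, Ilyashenko, Lacroix and Goncharuk, proved that $\tau$ extends continuously to $\mathbb R$. They showed that $\tau(t)=\operatorname{rot}F_t$ exactly when $F_t$ is not hyperbolic, and that $\mathcal R(p/q)\le D_F/(4\pi q^2)$.
* Goncharuk [G2] described the limit shapes of bubbles near rational points. Generically, the order $q^{-2}$ is attained there [GG].
* Goncharuk and Gorbovickis [GG] proved that if $\alpha$ has bounded type, then $\mathcal R(p/q)\le C|\alpha-p/q|^{\xi}q^{-2}$ for some $\xi>0$.

The paper [GG] lists as open the size of bubbles near irrationals of unbounded type, in particular Liouville numbers. It also asks whether complex rotation numbers generalize to critical circle maps. We address both questions and find the optimal constant in [BG].

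### New results

Call $F$ **admissible** if it is $C^1$ and, near every point $c$,
$$F'(x)=|x-c|^{d(c)-1}\psi_c(x),\qquad d(c)\ge1,\quad \psi_c\text{ positive and Lipschitz}.$$
This class contains all analytic circle *homeomorphisms*, with any number of critical points, and all $C^2$ diffeomorphisms. Conformal welding defines $\tau$ for admissible $F$ (§2).

**Theorem 1.** *Let $F$ be admissible. Then $\tau:\mathbb H\to\mathbb H$ is holomorphic and extends continuously to $\mathbb H\cup\mathbb R$. For real $t$:*

1. *If $\operatorname{rot}F_t$ is irrational, or $F_t$ has a parabolic cycle, then $\tau(t)=\operatorname{rot}F_t$.*
2. *If $F_t$ is hyperbolic, then $\tau(t)\in\mathbb H$.*

*Moreover, $\mathcal R(p/q)\le C_F\,q^{-2}$ for all $p/q$.*

Let $n(p/q)$ be the length $n$ of the shortest continued fraction $p/q=[a_0;a_1,\dots,a_n]$.

**Theorem 2.** *Let $F$ be a $C^2$ diffeomorphism.*

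* **(a)** *$\mathcal R(p/q)\le D_F/(16\pi q^2)$. For every $p/q$ and every positive value of $D_F$, equality holds for some analytic $F$.*
* **(b)** *For every irrational $\alpha$, $q^2\mathcal R(p/q)\to0$ as $p/q\to\alpha$. If $F$ is $C^3$, then for all $p/q$*
$$\mathcal R(p/q)\le C_F\,(1+e^{-D_F})^{-n(p/q)/2}\,q^{-2}.$$
* **(c)** *If $F$ is $C^\infty$ and $\alpha$ is Diophantine, then $\mathcal R(p/q)\le C_{F,\alpha,\xi}\,|\alpha-p/q|^{\xi}q^{-2}$ for every $\xi>0$.*
* **(d)** *No rate in terms of $|\alpha-p/q|$ holds for all $\alpha$. Let $F(x)=x+\frac b{2\pi}\sin2\pi x$ with $0<b<1$, and let $\phi(s)\to0$ as $s\to0^+$. For a residual set of $\alpha$, there are $p/q\to\alpha$ with $q^2\mathcal R(p/q)>\phi(|\alpha-p/q|)$.*

For critical maps, the decay in (b) fails.

**Theorem 3.** *Let $F$ be admissible with exactly one critical point modulo $1$. Suppose that elsewhere $F$ is $C^3$ with negative Schwarzian derivative; an example is $F(x)=x-\frac1{2\pi}\sin 2\pi x$. Then there are $c,C>0$ such that $c\,q^{-2}\le\mathcal R(p/q)\le C\,q^{-2}$ for all $p/q$.*

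The proof in [BG] uses smooth linearization and a univalent extension of $F$, and neither exists for critical maps. We use test functions for the Dirichlet integral instead. Three ideas are adapted from [BG]: Buff's limit torus (§5), the multiplier inequality (9), and the unbounded twisting caused by a disappearing parabolic cycle (§6).

**Conventions.** Constants $C,c>0$ never depend on $\omega$. For a locally Lipschitz function $h$, $|h'|$ denotes the pointwise Lipschitz constant. Cycles are regarded as $\mathbb Z$-periodic subsets of $\mathbb R$. We put $\Lambda=\max F'\ge1$.

## 2. Test functions

The local form of $F'$ shows that an admissible $F$ is quasisymmetric and that
$$\max_IF'\le C\,|F(I)|/|I|\qquad\text{for every compact interval }I.\tag{1}$$

We use standard facts about quasisymmetric welding [A]. Annuli glued along their boundaries by quasisymmetric maps, compatibly with orientation, carry a unique conformal structure extending the given one. The seams are quasicircles. A continuous function with finite Dirichlet integral off the seams lies in $W^{1,2}$, with the same integral.

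This defines $\tau(\omega)$. The map $x+i\eta\mapsto x+\eta\omega$ induces a quasiconformal map $X_i\to X_\omega$ with Beltrami coefficient $(i-\omega)/(i+\omega)$. So $\tau$ is holomorphic by the Ahlfors–Bers theorem.

A *test function with periods $(A,B)\in\mathbb R^2$* is a Lipschitz function $u:S_y\to\mathbb R$ such that
$$u(z+1)=u(z)+A,\qquad u(F_t(x)+iy)=u(x)+B.$$
Let $E(u)$ be the integral of $|\nabla u|^2$ over $S_y/\mathbb Z$. On a flat torus, linear functions minimize the energy for given periods. Hence
$$Q_\tau(A,B):=\frac{|A\tau-B|^2}{\operatorname{Im}\tau}\le E(u),\qquad\tau=\tau(\omega).\tag{2}$$

Upper bounds for $Q$ suffice to locate $\tau$, because of the following two facts.

* **(Q1)** $|\tau-\theta|\le Q_\tau(1,\theta)$ for real $\theta$.
* **(Q2)** If $\sigma\in\mathbb H$ and $\limsup Q_{\tau_n}(A,B)\le Q_\sigma(A,B)$ for all $(A,B)$, then $\tau_n\to\sigma$. To see this, use the periods $(0,1)$ and $(1,\operatorname{Re}\sigma)$.

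The *box at $a\in\mathbb R$* is $\{z\in S_y:|\operatorname{Re}z-a|\le\Lambda y\}$.

**Lemma 4.** *Let $z_0=a+iy$ and $0<\ell\le y$. Let $w$ be a Lipschitz function on the boundary of the box at $a$, with tangential derivative at most $\varepsilon/(|z-z_0|+\ell)$. Suppose $|w(z_0+r)-w(z_0-r)|\le\varepsilon$ for $0<r\le y$. Then $w$ has a Lipschitz extension to the box with energy at most $C\varepsilon^2(1+\log(y/\ell))$.*

*Proof.* On the half-disc of radius $y/2$ about $z_0$, interpolate linearly in the angle between $w(z_0-r)$ and $w(z_0+r)$. These values differ by at most $\varepsilon\min(1,2r/\ell)$. So the gradient is at most $C\varepsilon/(r+\ell)$, which gives the stated energy.

The rest of the box has a fixed shape and diameter comparable to $y$. Its boundary data are $C\varepsilon/y$-Lipschitz. Extend them with the same Lipschitz constant. ∎

To obtain the continuous extension in Theorem 1, it suffices to show that $\tau(\omega)$ has a limit as $\omega\to t_0$ in $\mathbb H$, for every real $t_0$. We do this in §§3–6.

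## 3. Irrational rotation numbers

For $a\in\mathbb R$, put $W_a=[a-y,a+y]$ and $V_a=F_t(W_{a'})$, where $a'=F_t^{-1}(a)$. Both intervals lie in $[a-\Lambda y,a+\Lambda y]$.

**Proposition 5.** *Let $k\ge1$ and $l$ be integers such that $F_t^k(x)-l-x>2\Lambda y$ for all $x$. Then*
$$|\tau(t+iy)-\operatorname{rot}F_t|\le C\,(k\operatorname{rot}F_t-l),$$
*where $C$ depends only on $F$.*

*Proof.* The function $t\mapsto\operatorname{rot}F_t$ is continuous, and is strictly increasing at irrational values [KH, §11.1]. So parameters with rational rotation number are dense. The hypothesis is open in $t$, so we may assume $\operatorname{rot}F_t=p/q$. Not all cycles can be attracting, so there is a cycle $O$ with multiplier $\rho\ge1$.

For $a\in O$, let $\varphi_a$ be the continuous function equal to $0$ to the left of $V_a$, equal to $1$ to the right, and affine on $V_a$. Define $u_a$ on $S_y$ to be $0$ to the left of the box at $a$ and $1$ to the right. Give it the values $\varphi_a$ on the top of the box and $\varphi_{F_t(a)}\circ F_t$ on the bottom.

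By (1), the bottom values are $C/y$-Lipschitz and $|V_a|\ge cF'(a')y$. Lemma 4 with $\ell=\min(y,|V_a|)$ extends $u_a$ to the box with energy at most $C\big(1+\log(\Lambda/F'(a'))\big)$. Choose the extensions compatibly with integer translations. Summed over $O/\mathbb Z$, their energies are at most
$$C(q+q\log\Lambda-\log\rho)\le C'q.$$

The locally finite sum $u=\sum_{a\in O}(u_a-\mathbf 1_{a<0})$ is a test function with periods $(q,p)$. The map $F_t^k-l$ shifts the ordered set $O$ by $kp-lq$ places. By hypothesis, each point therefore lies in at most $kp-lq$ boxes. Cauchy–Schwarz gives $E(u)\le Cq(kp-lq)$. Divide by $q^2$ and apply (2) and (Q1). ∎

Suppose $\alpha=\operatorname{rot}F_{t_0}$ is irrational. Given $\varepsilon>0$, choose $k\ge1$ and $l$ with $0<k\alpha-l<\varepsilon$. Then $F_{t_0}^k-l-\mathrm{id}$ has a positive minimum, so Proposition 5 applies to all $\omega$ near $t_0$. Thus $\limsup_{\omega\to t_0}|\tau(\omega)-\alpha|\le C\varepsilon$, and $\tau(\omega)\to\alpha$.

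## 4. Local analysis at a non-parabolic cycle

In §§4–6 we replace $F$ by $F_{t_0}$. Thus $\omega=t+iy\to0$ and $\operatorname{rot}F=p/q$. Put $g_t=F_t^q-p$. In these sections, constants may depend on $p/q$.

### Coordinates

Let $a$ be a fixed point of $g_0$ with multiplier $\rho_a\ne1$. It continues to a fixed point $a(t)$ of $g_t$, which is $C^1$ in $t$ and has multiplier $\rho_a(t)$. Its *basin* is the interval attracted to it by $g_t$, or by $g_t^{-1}$ in the repelling case.

Suppose $\rho_a\neq0$. Then $\log g_t'$ is uniformly Lipschitz near $a$. Koenigs' product $\kappa'=\prod_{k\ge0}(g_t'\circ g_t^k)/\rho_a(t)$, with $g_t$ inverted in the repelling case, gives a local $C^1$ coordinate $\kappa_{a,t}$. It depends continuously on $t$ in the $C^1$ topology and satisfies
$$\kappa_{a,t}(a(t))=0,\qquad\kappa_{a,t}'(a(t))=1,\qquad\kappa_{F(a),t}\circ F_t=F'(a(t))\,\kappa_{a,t}.$$
The dynamics extends it to a homeomorphism from the basin onto $\mathbb R$. In the attracting case this extension is $C^1$.

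Suppose $\rho_a=0$. Let $\Delta>1$ be the product of the orders $d(\cdot)$ along the cycle, and put
$$G_a(x)=\lim_{k\to\infty}\Delta^{-k}\log\frac1{|g_0^k(x)-a|}.$$
For $f(x)=g_0(a+x)-a$ we have $|f(x)|\asymp|x|^\Delta$ and $xf'(x)/f(x)=\Delta+O(|x|)$. Hence $G_a$ is $C^1$ on a punctured neighbourhood of $a$, with
$$G_a(a+x)=\log(1/|x|)+O(1),\qquad|G_a'(a+x)|\asymp1/|x|.$$
It maps each half of the punctured basin homeomorphically onto $(0,\infty)$, and $G_{F(a)}\circ F=d(a)\,G_a$.

### Functions on the line

A function $h$ on an invariant subset of $\mathbb R$ *has periods $(A,B)$* if $h(x+1)=h(x)+A$ and $h\circ F_t=h+B$. Then $h\circ g_t=h+\beta$, where $\beta=qB-pA$.

Conversely, a solution of $h\circ g_t=h+\beta$ on one punctured basin extends uniquely, with periods $(A,B)$, to the punctured basins of the whole cycle. This requires only composing with $F_t^j$ for $0\le j<q$, translating by integers and adding constants. No inverse of $F$ is needed, so local Lipschitz bounds are preserved.

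Put
$$[h]_b(r)=\sup_{0<|x|\le r}\Big(|x|\,|h'(b+x)|+|h(b+x)-h(b-x)|\Big).$$
By (1) and quasisymmetry,
$$[h\circ F_t]_b(r)\le C\,[h]_{F_t(b)}(\Lambda r).\tag{3}$$
So bounds on $[h]$ pass from one point of a cycle to the others.

If $h$ has periods $(A,B)$, then $u(z)=h(\operatorname{Re}z)$ satisfies the relations required of a test function. It is singular over the periodic points, and the next lemma repairs it there.

**Lemma 6.** *Let $O$ be a non-parabolic cycle of $F$ and let $\omega$ be small. Suppose $h$ has periods $(A,B)$ and $[h]_{a(t)}(\Lambda y)\le\varepsilon$ for $a\in O$. Then $h(\operatorname{Re}z)$ can be redefined in the boxes at the points $a(t)$ so that it is Lipschitz near these boxes and still satisfies both relations. The energy in each box is at most $C\varepsilon^2$ if $O$ has nonzero multiplier, and at most $C\varepsilon^2\log\frac1{y+|t|}$ otherwise.*

*Proof.* Let $w$ equal $h$ outside the intervals $V_{a(t)}$, and interpolate affinely on each of them. Prescribe $w$ on the top of the strip and $w\circ F_t-B$ on the bottom. The latter equals $h$ outside the intervals $W_{a(t)}$.

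By quasisymmetry, $a(t)$ divides $V_{a(t)}$ into comparable parts. So $w$ varies by at most $C\varepsilon$ on $V_{a(t)}$, and by (1) the bottom values are $C\varepsilon/y$-Lipschitz in the box. Apply Lemma 4 with $C\varepsilon$ and $\ell=\min(y,|V_{a(t)}|)$.

If the multiplier is nonzero, then $\ell\asymp y$. Otherwise $\frac{d}{dt}a(t)|_{t=0}=\partial_tg_t(a)|_{t=0}\ge1$, so $|a(t)-a|\asymp|t|$ for all $a\in O$. Then (1) gives, for small $x$,
$$|F(a(t)+x)-F(a(t))|\asymp|x|\,(|x|+|t|)^{d(a)-1}.\tag{4}$$
Hence $\log(y/\ell)\le C\log\frac1{y+|t|}$. ∎

The next lemma shows that the repair at a superattracting cycle costs asymptotically nothing, whatever the relative sizes of $t$ and $y$.

**Lemma 7.** *Let $\rho_a=0$. Let $H:(0,\infty)\to\mathbb R$ be locally Lipschitz with $H(\Delta s)=H(s)+\beta$. For small $t$ there are locally Lipschitz solutions $h_t$ of $h_t\circ g_t=h_t+\beta$ on the punctured basin of $a(t)$, with the following properties.*

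* *$h_t\to h_0=H\circ G_a$ uniformly, with bounded Lipschitz constants, on compact subsets of the punctured basin of $a$.*
* *For some $\delta>0$ and all $0<r\le\delta$,*
$$[h_t]_{a(t)}(r)\le C\Big/\log\frac1{r+|t|}.\tag{5}$$

*Proof.* Write $s(x)=\log(1/|x|)$, and note that $|H'(s)|\le C/s$. For $t=0$, the estimates on $G_a$ give (5), and also (7) below. Now let $t\ne0$. Put $L=\log(1/|t|)$ and move $a(t)$ to the origin.

*A model for the dynamics.* Let $a_j=F^j(a)$ and $d_j=d(a_j)$, and put $m=\sum_{j=0}^{q-1}(d_j-1)>0$. The map $g_t$ becomes $f=f_{q-1}\circ\dots\circ f_0$, where $f_j(x)=F(a_j(t)+x)-F(a_j(t))$. Define
$$T_j(s)=s+(d_j-1)\min(s,L),\qquad T=T_{q-1}\circ\dots\circ T_0.$$
By (4),
$$s(f(x))=T(s(x))+O(1),\qquad\rho:=f'(0)\asymp|t|^m.\tag{6}$$
The map $T$ has slopes in $[1,\Delta]$ and satisfies $T(s)\ge s+m\min(s,L)$. It equals $\Delta s$ for $s\le L/\Delta$, and $s+mL$ for $s\ge L$.

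*Definition of $h_t$.* Let $K=H$ on $(0,L]$, and extend $K$ to $(0,\infty)$ by $K\circ T=K+\beta$. Then $|K'(s)|\le C/\min(s,L)$. Let $\tilde K:\mathbb R\to\mathbb R$ agree with $K$ on $[L,\infty)$ and satisfy $\tilde K(s+mL)=\tilde K(s)+\beta$. Then $|\tilde K'|\le C/L$. With $\kappa$ the Koenigs coordinate of $f$, set
$$h_t=\tilde K\!\left(mL\,\frac{\log|\kappa|}{\log\rho}\right).$$
This function solves $h_t\circ f=h_t+\beta$.

*The range $|x|\le|t|$.* For $|x|\le c|t|$ we have $f'(x)=\rho\,(1+O(|x/t|))$, so Koenigs' product gives $\kappa'\asymp1$ there. For $|x|\le|t|$, (4) and (1) give $|f(x)|\asymp\rho|x|$ and $f'(x)\le C\rho$. Since $\kappa=\rho^{-1}\kappa\circ f$, we get $|\kappa(x)|\asymp|x|$ and $\kappa'(x)\le C$ for $|x|\le|t|$. Both terms in $[h_t]$ are therefore at most $C/L$ in this range.

*The range $|t|<|x|\le\delta$.* Put $x_k=f^k(x)$ and $s_k=s(x_k)$. Let $n$ be the first index with $s_n\ge L$. If $\delta$ is small, (6) gives $s_{k+1}\ge(1+m/2)s_k$ for $k<n$, and $s_n\le\Delta L+O(1)$. Moreover,
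$$|K(s_{k+1})-K(s_k)-\beta|\le C/s_k\quad(k<n),\qquad h_t(x_n)=K(s_n)+O(1/L).$$
Summing, we obtain
$$h_t(x)=H(s(x))+O(1/s(x)).\tag{7}$$
This gives the required bound on $|h_t(x)-h_t(-x)|$.

For the derivative, the chain rule gives
$$|x|\,|h_t'(x)|\le\frac CL\prod_{k<n}\frac{x_kf'(x_k)}{f(x_k)}.$$
Each factor is bounded by (1), and only boundedly many $k<n$ have $s_k\ge L/(2\Delta)$.

For the other $k$, the intermediate images of $x_k$ under $f_0,f_1,\dots$ have moduli between $c|t|^{1/2}$ and $C|x_k|$. For $|\zeta|\ge c|t|^{1/2}$, admissibility gives $\zeta f_j'(\zeta)/f_j(\zeta)=d_j+O(|\zeta|+|t/\zeta|)$. Since $|t|^{1/2}\le|x_k|$ and $s_{k+1}=\Delta s_k+O(1)$, the $k$-th factor is at most
$$\Delta(1+C|x_k|)\le\frac{s_{k+1}}{s_k}\Big(1+\frac{C'}{s_k}\Big).$$
The whole product is thus at most $CL/s_0$. Hence $|x|\,|h_t'(x)|\le C/s(x)$, which proves (5).

*Convergence.* Write $h_t=h_t\circ g_t^k-k\beta$ and apply (7) to both $t$ and $0$. Letting first $t\to0$ and then $k\to\infty$ gives uniform convergence on compact sets. The same identity with $k$ fixed, together with (5), bounds the Lipschitz constants. ∎

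## 5. Hyperbolic parameters

Assume $F$ is hyperbolic, and let $P$ be the set of fixed points of $g_0$. Attracting and repelling points alternate in $P$.

### The limit torus

For each $a\in P$ with $\rho_a\neq0$, take a closed half-plane minus the origin, denoted $\Pi_a$. Use the upper half-plane if $a$ is repelling and the lower one if $a$ is attracting. Form $\tilde Y$ from $\mathbb R\setminus P$ and the $\Pi_a$ by these identifications.

* If $\rho_a\ne0$, identify each $x$ in the punctured basin of $a$ with $\kappa_{a,0}(x)\in\partial\Pi_a$.
* If $\rho_a=0$, identify points of the punctured basin of $a$ that have the same value of $G_a$.

The maps $x\mapsto x+1$ and $F$ act on $\tilde Y$. The first acts as the identity $\Pi_a\to\Pi_{a+1}$. The second acts as multiplication by $F'(a)$ from $\Pi_a$ to $\Pi_{F(a)}$.

The quotient $Y$ is a torus. It is a cyclic chain of annuli $\Pi_a/(w\sim\rho_aw)$, one for each cycle with nonzero multiplier. Locally, the gluing maps are compositions of $C^1$ diffeomorphisms and of $F^{\pm1}$. So they are quasisymmetric, and they are locally bi-Lipschitz outside the finite set $\Sigma\subset Y$ of non-periodic critical orbits.

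Thus $Y$ is a complex torus. There is $\sigma\in\mathbb H$ such that $Q_\sigma(A,B)$ is the least energy over $Y$ of a function on $\tilde Y$ with periods $(A,B)$.

**Proposition 8.** *$\tau(\omega)\to\sigma$ as $\omega\to0$.*

*Proof.* Fix $(A,B)$. Take the minimizer on $\tilde Y$, make it constant near each point of $\Sigma$ by a cut-off, and mollify it elsewhere in bi-Lipschitz charts. This gives functions $v$ with periods $(A,B)$ and energy $E(v)$ arbitrarily close to $Q_\sigma(A,B)$, such that:

* $v_a=v|_{\Pi_a}$ is locally Lipschitz, and hence $|\nabla v_a(w)|\le C/|w|$;
* on each superattracting basin, $v=H\circ G_a$ with $H$ as in Lemma 7.

Fix such a $v$. By (2) and (Q2), it suffices to show that $\limsup Q_{\tau(\omega)}(A,B)\le E(v)$.

*Step 1: a function on the line.* For $\rho_a\ne0$, put $\gamma=\log\rho_a/\log\rho_a(t)$ and
$$v_{a,t}(w)=v_a\big(c_a(t)\,w|w|^{\gamma-1}\big).$$
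Here the constants $c_a(t)=c_{a+1}(t)\to1$ are chosen so that $c_{F(a)}F'(a(t))^\gamma=F'(a)c_a$. This is consistent around the cycle, by the choice of $\gamma$. Then
$$v_{F(a),t}\big(F'(a(t))\,w\big)=v_{a,t}(w)+B.$$
The radial stretch is $(1+o(1))$-quasiconformal. So the total energy of the $v_{a,t}$ on the annuli $\Pi_a/\rho_a(t)$, one for each cycle, tends to $E(v)$.

Define $h_t$ on the punctured attracting basins as follows. If $\rho_a\neq0$, put $h_t=v_{a,t}\circ\kappa_{a,t}$. For a superattracting cycle, use Lemma 7 at one point and extend. Then $h_t$ is defined off the periodic points of $F_t$ and has periods $(A,B)$. It converges to $v$, with bounded Lipschitz constants, on compact subsets of $\mathbb R\setminus P$.

For every $a$ with $\rho_a\ne0$, as $(t,x)\to(0,0)$,
$$h_t(a(t)+x)-v_{a,t}(x)\to0,\qquad|h_t'(a(t)+x)|\le C/|x|.\tag{8}$$
For attracting $a$ this follows from the definition. For repelling $a$, the function $h_t\circ\kappa_{a,t}^{-1}-v_{a,t}$ is invariant under multiplication by $\rho_a(t)$. On a fixed compact set containing a fundamental domain, it tends to $0$ with bounded Lipschitz constant. This gives (8).

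*Step 2: an approximate test function.* For $\rho_a\ne0$, let $(b_a)$ be the $\mathbb Z$-periodic solution of $b_{F(a)}=F'(a(t))\,b_a+1$. These numbers are bounded. They satisfy $b_a\ge1+c$ on attracting cycles and $b_a\le-c$ on repelling cycles.

Put $z_a=a(t)+iyb_a$. Then $S_y-z_a\subset\Pi_a$, and multiplication by $F'(a(t))$ maps the bottom of $S_y-z_a$ onto the top of $S_y-z_{F(a)}$. So the $q$ strips of one cycle form a fundamental domain for the interior of its annulus.

Fix a large $R$. Constants below do not depend on $R$, and $o(1)$ refers to $\omega\to0$ with $R$ fixed. Let $\chi$ be a Lipschitz cut-off equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Near $a(t)$ with $\rho_a\ne0$, write $x=\operatorname{Re}z$ and $r=|x-a(t)|$, and set
$$u^0(z)=\chi\Big(\frac r{Ry}\Big)v_{a,t}(z-z_a)+\Big(1-\chi\Big(\frac r{Ry}\Big)\Big)h_t(x).$$
In the boxes of superattracting cycles use Lemma 6. Elsewhere put $u^0(z)=h_t(x)$.

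The regions $r\le Ry$ contribute at most $E(v)+o(1)$ to the energy. The superattracting boxes contribute at most $C/\log\frac1{y+|t|}=o(1)$, by (3), (5) and Lemma 6. The rest contributes at most $C/R+o(1)$, by (5) and (8). Thus
$$E(u^0)\le E(v)+C/R+o(1).$$

*Step 3: correcting the gluing.* The defect $e(x)=u^0(F_t(x)+iy)-u^0(x)-B$ is $1$-periodic. It is supported in the regions $r\le CRy$ about the points $a(t)$ with $\rho_a\neq0$, and there $|e'|\le C/(r+y)$.

For $r\le cRy$, the defect would vanish if $F_t$ were replaced by its tangent map at $a(t)$. So $e=O(R^2y)=o(1)$ there. For $cRy\le r\le CRy$, (8) shows that $u^0$ differs from $h_t\circ\operatorname{Re}$ by $O(1/R)+o(1)$, both at $x$ and at $F_t(x)+iy$. Hence $|e|\le C_1/R$ everywhere, for small $\omega$.

Put
$$\tilde e(x+i\eta)=\operatorname{sgn}e(x)\cdot\max\Big(0,\ |e(x)|-\frac{C_1\eta}{Ry}\Big).$$
This function equals $e$ on the bottom and $0$ on the top. So $u^0+\tilde e$ is a test function. The gradient of $\tilde e$ is at most $C/(r+y)$, and its support over $x$ has height $Ry|e(x)|/C_1$. Therefore
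$$E(\tilde e)\le CRy\int\frac{|e(x)|}{(r+y)^2}\,dx\le o(1)+C/R.$$
Let $\omega\to0$ and then $R\to\infty$. ∎

### The multiplier inequality

Give each cycle $O$ a weight $w_O\ge0$, with $\sum w_O=1$ and $w_O=0$ when $\rho_O=0$. Consider a function on $\tilde Y$ that is constant on each component of $\mathbb R\setminus P$, increases by $w_O$ across each point of $O$, and is affine in $\arg w$ on each $\Pi_a$. It has periods $(q,p)$ and energy $\frac1\pi\sum_{\rho_O\neq0}w_O^2|\log\rho_O|$. Optimizing the weights gives
$$\frac{|\sigma-p/q|^2}{2\operatorname{Im}\sigma}\le\frac1{2\pi q^2}\Big(\sum_{\rho_O\neq0}\frac1{|\log\rho_O|}\Big)^{-1}.\tag{9}$$
The left side is the radius of the circle through $\sigma$ tangent to $\mathbb R$ at $p/q$.

## 6. Parabolic parameters

Assume $g_0$ has a parabolic fixed point, and let $\omega_n=t_n+iy_n\to0$. It suffices to find a subsequence along which $\tau\to p/q$. Replacing $F(x)$ by $-F(-x)$ changes $(\omega,\tau)$ to $(-\bar\omega,-\bar\tau)$. So we may assume $t_n\ge0$. We often drop the index $n$.

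Call $x_*$ *slow* if, along some subsequence, there are points $x_n\to x_*$ and a constant $R$ with $|g_{t_n}(x_n)-x_n|\le Ry_n$. Slow points are fixed by $g_0$.

### Case 1: some parabolic point is slow

Pass to the corresponding subsequence and fix $M\ge R+1$. Let $\varphi$ be $0$ to the left of $[x_n,x_n+My]$, $1$ to the right, and affine in between. Put
$$u_0(x+i\eta)=\Big(1-\frac\eta y\Big)\varphi(x)+\frac\eta y\,\varphi(g_t^{-1}(x)),\qquad u_j(x+i\eta)=\varphi(F_t^{-j}(x))\quad(0<j<q).$$
Then $u(z)=\sum_{k\in\mathbb Z}\sum_{j=0}^{q-1}\big(u_j(z+k)-\mathbf 1_{k>0}\big)$ is a test function with periods $(q,p)$.

Near the parabolic cycle, $F_t$ is uniformly bi-Lipschitz. Also $g_t'\to1$ uniformly on $|x-x_n|\le3My$. So for large $n$ we have $|g_t^{-1}(x)-x|\le(R+1)y$ on $|x-x_n|\le2My$, and $\varphi\circ g_t^{-1}=\varphi$ outside this interval.

Each $\nabla u_j$ is therefore bounded by $C(R+1)/(My)$ and supported on a set of area at most $CMy^2$. Hence $\limsup Q_\tau(q,p)\le C(R+1)^2/M$. Let $M\to\infty$ and use (Q1).

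### Case 2: no parabolic point is slow

Let $P$ be the set of non-parabolic fixed points of $g_0$. By compactness,
$$\min_Z|g_{t_n}-\mathrm{id}|/y_n\to\infty\qquad\text{for every compact }Z\subset\mathbb R\setminus P.\tag{10}$$
In particular $t_n>0$ for large $n$, so $g_{t_n}>g_0$.

If $P=\emptyset$, then $g_t-\mathrm{id}>2\Lambda y$ for large $n$. Proposition 5 gives $|\tau-\operatorname{rot}F_t|\le C(q\operatorname{rot}F_t-p)\to0$, and we are done.

Assume $P\ne\emptyset$. An accumulation point of $P$ would be parabolic. Since each point of $P$ persists, a diagonal argument would make it slow. So $P$ is finite modulo $1$.

By (10), for large $n$ the fixed points of $g_t$ are exactly the points $a(t)$ with $a\in P$. Hence attracting and repelling points alternate in $P$. Since $g_t>g_0$, every parabolic point of $g_0$ lies in a gap of $P$ whose left end is repelling and whose right end is attracting.

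Choose integers $q'\ge1$ and $p'$ with $pq'-qp'=1$. The map $k_t=F_t^{q'}-p'$ sends each periodic point to the next point of its cycle. List consecutive points of $P$ as
$$r_0<a_1<r_1<\dots<a_\nu<r_\nu=k_0(r_0),$$
where the $r_i$ are repelling.

On the punctured basin of $a_i(t)$, choose $h_i$ with $h_i\circ g_t=h_i+1$. If $\rho_{a_i}\ne0$, take $h_i=\log|\kappa_{a_i,t}|/\log\rho_{a_i}(t)$. Otherwise use Lemma 7 with $H(s)=\log s/\log\Delta$.

Fix a small $\delta>0$. Let $x$ lie in this basin, at distance at least $\delta$ from $P$. Let $J$ be the interval between $x$ and $g_t(x)$. Let $N(x)$ be the first time the $g_t$-orbit of $x$ enters $(a_i-\delta,a_i+\delta)$. We claim that, with constants depending on $\delta$,
$$h_i(x)=-N(x)+O(1),\qquad|h_i'|\le C/|J|\ \text{ on }J.\tag{11}$$

The interval $g_t^{N(x)}(J)$ lies in a fixed compact set on which $h_i$ and $|h_i'|$ are uniformly bounded. This gives the first estimate. For the second, it suffices to show that $(g_t^{N(x)})'\le C/|J|$ on $J$.

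Consider the intervals $I=F_t^j(J)$ for $0\le j<qN(x)$. Modulo $1$, their interiors overlap at most $q$ times. They stay a definite distance from $P$, and hence from all periodic critical points. Each has endpoints of the form $z,g_t(z)$, and $|g_t-\mathrm{id}|\ge c$ near a non-periodic critical point. So only boundedly many of them meet a fixed small neighbourhood of the critical set.

For those intervals, $\log(|I|\max_IF'/|F(I)|)\le C$ by (1). For the others, this quantity is at most $C|I|$. Summing gives $(g_t^{N(x)})'\le C|g_t^{N(x)}(J)|/|J|$ on $J$, which proves (11).

Put $N_i=N(r_{i-1}+\delta)$ and $N=N_1+\dots+N_\nu$. Some interval $(r_{i-1}+\delta,a_i-\delta)$ contains a fixed point of $g_0$, so $N\to\infty$. On the other hand $N(r_i-\delta)=O(1)$, because $g_0$ has no fixed point in $(a_i,r_i)$.

Define $h=h_i+N_1+\dots+N_i$ on the $i$-th punctured basin, and extend it with periods
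$$(A,B)=(qN-q',\ pN-p').$$
This is allowed since $qB-pA=1$, and it gives $h\circ k_t=h+N$.

By (11), on fundamental domains on *both* sides of $r_i$, we have $h=N_1+\dots+N_i+O(1)$ and $|h'|\le C$. For the right side of $r_\nu$, use that $k_t$ is a local diffeomorphism at $r_0$. The function $h-\log|\kappa_{r_i,t}|/\log\rho_{r_i}(t)$ is $g_t$-invariant near $r_i(t)$. So $[h]_{r_i(t)}$ is bounded at a fixed radius. The same holds at $a_i(t)$ by construction, and then at all periodic points by (3).

Lemma 6 now turns $h(\operatorname{Re}z)$ into a test function. The energy over fixed small neighbourhoods of $P$, including the boxes, is $O(1)$. The rest of the circle is covered by pull-backs, under $F_t^j$ with $0\le j<q$, of $N+O(1)$ intervals $J$ as in (11), possibly with a smaller $\delta$. Each contributes at most $Cy/|J|$, which is bounded by (10).

Thus $Q_\tau(A,B)\le CN$. By (Q1), $|\tau-B/A|\le CN/A^2\to0$. Since $B/A\to p/q$, we obtain $\tau\to p/q$.

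This proves all of Theorem 1 except the size bound.

## 7. Upper bounds for bubbles

A cycle of $F_t$ with period $q$ and multiplier $\rho>0$ cuts the circle into consecutive intervals $I_j$, $j\in\mathbb Z/q$, with $F_t(I_j)=I_{j+p}$. For $I=[x,x']$, put
$$\mathcal B(I)=\log\frac{F'(x)F'(x')\,|I|^2}{|F(I)|^2}.$$
Since $F_t$ permutes the intervals $I_j$,
$$2\log\rho=\sum_j\mathcal B(I_j).\tag{12}$$

**End of the proof of Theorem 1.** By (1), $\mathcal B(I)\le C$ for all $I$. Suppose $I$ is short and contains no critical point. Then it lies in one of finitely many neighbourhoods on which $F'=|x-c|^{d-1}\psi_c$, with $c\notin I$ if $d>1$.

The function $\log|x-c|^{d-1}$ is concave on $I$. By Jensen's inequality, the mean of $|x-c|^{d-1}$ over $I$ is at least the geometric mean of its endpoint values. Hence $\mathcal B(I)\le C|I|$.

Only boundedly many $I_j$ are long or contain a critical point. So (12) gives $\log\rho\le C_F$ for every cycle of every $F_t$. A hyperbolic map has a repelling cycle, and (9) gives $\mathcal R(p/q)\le C_F/(2\pi q^2)$. ∎

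**Proof of Theorem 2(a).** Let $F_t$ be hyperbolic. Take a repelling and an attracting cycle, with multipliers $\rho_+$ and $\rho_-$. They interlace on the circle. Computing the variation of $\log F'$ along their union gives
$$D_F\ge2\big(|\log\rho_+|+|\log\rho_-|\big).$$
Hence $1/|\log\rho_+|+1/|\log\rho_-|\ge8/D_F$, and (9) gives the bound.

For equality, let $M$ be the odd lift of $w\mapsto(w+b)/(1+bw)$, where $w=e^{2\pi ix}$ and $0<b<1$. Its fixed points have multipliers $\lambda^{\pm1}$, where $\lambda=(1+b)/(1-b)$. The derivative $M'$ is monotone between them, so $D_M=4\log\lambda$.

The torus of a Möbius map is uniformized by its linearizing coordinate, which gives $\tau_M(0)=i\log\lambda/(2\pi)$ modulo $1$ (see [G1, §1]). Since $M$ is odd, $\operatorname{Re}\tau_M(0)=0$.

Put $F(x)=(M(qx)+p)/q$. Then $D_F=4q\log\lambda$. The substitution $z\mapsto qz$ gives $\tau_F(\omega)=(p+\tau_M(q\omega))/q$. So $\tau_F(0)=p/q+i\log\lambda/(2\pi q)$. This point lies on the tangent circle of radius $\log\lambda/(4\pi q)=D_F/(16\pi q^2)$. ∎

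**Proof of Theorem 2(b).** Taylor expansion at the midpoint of $I$ gives $\mathcal B(I)=o(|I|)$ uniformly if $F\in C^2$, and $\mathcal B(I)=O(|I|^2)$ if $F\in C^3$. Also $n=n(p/q)\to\infty$ as $p/q$ tends to an irrational number. By (9) and (12), it therefore suffices to prove
$$\max_j|I_j|\le(1+e^{-D_F})^{-\lfloor n/2\rfloor}.\tag{13}$$
This is a rational version of a classical Denjoy estimate. We may assume $0<p<q$.

Let $\varphi$ be the step function on $\mathbb R/\mathbb Z$ equal to $\log(|I_{j+p}|/|I_j|)$ on $[j/q,(j+1)/q)$. It has mean zero. Its $j$-th value is a value of $\log F'$ on $I_j$, so its variation is at most $D_F$.

Let $p_k/q_k$ be the convergents of $p/q$, with $(p_{-1},q_{-1})=(1,0)$. Put $m_k=|q_kp-p_kq|$. Then $m_{-1}=q$, $m_0=p$, $m_{n-1}=1$, and $m_{k-2}\ge2m_k$ for $1\le k<n$.

Since $|p/q-p_k/q_k|\le q_k^{-2}$, the points $x+ip/q$ with $0\le i<q_k$ lie one in each arc of a partition of the circle into $q_k$ equal arcs. So the sum of $\varphi$ over these points is at most $D_F$ in absolute value. This sum telescopes, and we get $|I_{j\pm m_k}|\ge e^{-D_F}|I_j|$ for all $j$.

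Let $\mu_k$ be the largest total length of $m_k$ consecutive intervals $I_j$. Placing two such blocks side by side gives $\mu_{k-2}\ge(1+e^{-D_F})\mu_k$. Since $\mu_{-1},\mu_0\le1$ and $\mu_{n-1}=\max_j|I_j|$, (13) follows. ∎

**Proof of Theorem 2(c).** Let $\operatorname{rot}F_{t_0}=\alpha$. By the Herman–Yoccoz theorem [Y], a $C^\infty$ diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to the rotation. In the linearizing coordinate, $F_{t_0+s}$ becomes $x+\alpha+sv_1(x)+O(s^2)$ with $v_1>0$.

Suppose the first $x$-dependent term in the expansion of the displacement is $s^kv_k(x)$. Since $\alpha$ is Diophantine, the equation $w(x+\alpha)-w(x)=v_k(x)-\int_0^1v_k$ has a smooth periodic solution. Conjugating by $x+s^kw(x)$ replaces $v_k$ by its mean.

So for any integer $N\ge\max(2,\xi)$, the map $F_{t_0+s}$ is smoothly conjugate, for small $s$, to
$$x+\theta(s)+O_{C^2}(|s|^N),$$
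where $\theta$ is a polynomial with $\theta(0)=\alpha$ and $\theta'(0)>0$. If this map has rotation number $p/q$, then $|s|\le C|\alpha-p/q|$.

Multipliers are invariant under conjugacy, and the logarithm of the derivative of the new map has variation $O(|s|^N)$. The proof of (a) then gives $q^2\mathcal R(p/q)\le C|\alpha-p/q|^N$ for $p/q$ near $\alpha$. For the other $p/q$, use (a). ∎

**Proof of Theorem 2(d).** The equation $F_t^q(x)=x+p$ defines an analytic periodic function $t(x)$. It is not constant, since otherwise the entire function $F_t$ would be injective, hence affine. A regular value in its range is a hyperbolic parameter. So $\mathcal R(p/q)>0$ for every $p/q$.

Thus $q^2\mathcal R(p/q)>\phi(|\alpha-p/q|)$ for all $\alpha$ in some punctured neighbourhood $U_{p/q}$ of $p/q$, of radius at most $1/q$. The set $\bigcap_k\bigcup_{q\ge k}\bigcup_pU_{p/q}$ is residual and has the required property. ∎

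*Remark.* The number $\tau(t)$ depends only on the map $F_t$. The proofs of the upper bounds (a)–(c) apply unchanged to any smooth family of diffeomorphisms with $\partial_tF_t>0$ on a compact parameter interval. This covers the monotonic families of [GG].

## 8. Proof of Theorem 3

Only the lower bound remains. Place the critical point at $0$, and let $d$ be its order. Constants in this section do not depend on $p/q$.

We use three standard properties of an increasing diffeomorphism $\varphi$ with negative Schwarzian derivative on an open interval $U$ [MS].

* It does not increase $\dfrac{|I||I''|}{(|I|+|I'|)(|I'|+|I''|)}$, for consecutive adjacent intervals $I,I',I''$.
* *Minimum principle:* on any compact subinterval, $\varphi'$ attains its minimum at an endpoint.
* *Koebe estimate:* $|\varphi''(x)|/\varphi'(x)^2\le2/\operatorname{dist}(\varphi(x),\partial\varphi(U))$.

Given $p/q$, choose $t$ so that $g=F_t^q-p$ fixes $0$. Let $(x_j)_{j\in\mathbb Z}$ be the cycle of $x_0=0$ in increasing order, and put $I_j=[x_j,x_{j+1}]$.

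*Step 1: $|I_j|\asymp|I_{j+1}|$.* We follow the cross-ratio method of Świątek [S]. Let $\mathrm{Cr}_j$ be the ratio above for $I_{j-1},I_j,I_{j+1}$. Then $\mathrm{Cr}_{j+p}\le\mathrm{Cr}_j$ unless $j\equiv0$ or $-1\pmod q$. In those cases, $\mathrm{Cr}_{j+p}\le C\,\mathrm{Cr}_j$ by (1).

From any $j$, fewer than $q$ steps of size $p$ lead to the index of a shortest interval, where $\mathrm{Cr}\ge1/4$. So $\mathrm{Cr}_j\ge1/(4C^2)$ for all $j$, which proves the claim.

*Step 2: the shape of $g$.* Put $b=-x_{-1}/x_1\asymp1$, and let $\hat g(x)=g(x_1x)/x_1$ on $[-b,1]$. We claim that
$$\hat g'(x)=\big|(x+b)\,x\,(1-x)\big|^{d-1}e^{\psi(x)},\tag{14}$$
with $\psi$ uniformly bounded and uniformly Lipschitz.

For $q\le2$ there are only finitely many maps $g$, and the claim follows from admissibility. Let $q\ge3$. Follow the intervals $[x_{j-1},x_{j+1}]$ for $j=0,p,\dots,(q-1)p$, rescaling each affinely to unit length.

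A run of steps with $j\not\equiv0,\pm1\pmod q$ is a diffeomorphism on the larger interval $(x_{j-2},x_{j+2})$. By Step 1 and the Koebe estimate, the logarithm of its rescaled derivative is uniformly bounded and Lipschitz.

In each of the three remaining steps, exactly one of the three marked points $x_{j-1},x_j,x_{j+1}$ is a critical point $c$. By Step 1, the other critical points are at a definite rescaled distance from the interval. So the rescaled derivative is $|x-c|^{d-1}$ times a factor whose logarithm is uniformly bounded and Lipschitz.

Each marked point is critical exactly once, and the marked points stay uniformly separated. The chain rule gives (14).

*Step 3: compactness.* Suppose $q^2\mathcal R(p/q)\to0$ along a sequence. Pass to a subsequence along which $b$ and $\psi$ converge. The limit of the maps $\hat g$ also satisfies (14), and it satisfies the minimum principle on $[-b,0]$ and on $[0,1]$.

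Consider any of these maps, including the limit. Both $0$ and $1$ attract, so there is a fixed point $r\in(0,1)$. The derivative has mean $1$ on $[0,r]$ and on $[r,1]$, and it vanishes at $0$ and $1$. So it exceeds $1$ somewhere on each of these intervals. By the minimum principle, $r$ is repelling.

Hence there is exactly one fixed point $r_+\in(0,1)$, and likewise exactly one fixed point $r_-\in(-b,0)$. So $F_t$ is hyperbolic with exactly two cycles. Its torus $Y$ from §5 consists of one annulus glued to itself. Along the subsequence, the repelling multiplier $\rho$ converges in $(1,\infty)$.

By (14) and the product formulas for their derivatives, the coordinates $\kappa_{r_\pm}$ and $G_0$ of $\hat g$ converge in $C^1$ on compact subsets of $(-b,0)$ and $(0,1)$ in their domains. The limits have nonvanishing derivatives there. Let
$$\zeta:(-\infty,0)\subset\partial\Pi_{r_+}\longrightarrow(0,\infty)\subset\partial\Pi_{r_-}$$
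be the gluing map. Then $\zeta$ is uniformly bi-Lipschitz on $[-2,-1]$, and $\zeta([-2,-1])$ stays in a fixed compact subset of $(0,\infty)$.

Let $v$ be the energy minimizer on $\tilde Y$ with periods $(q,p)$, and put $v_\pm=v|_{\Pi_{r_\pm}}$. Its energy is
$$Q_{\tau(t)}(q,p)\le2q^2\mathcal R(p/q)\to0.$$
Each $v_\pm$ is invariant under $w\mapsto\rho w$. Let $m_\pm$ be its mean on the quotient annulus, in the coordinate $\log w$. The element $F_t^{q'}-p'$ with $pq'-qp'=1$ maps $\Pi_{r_-}$ to $\Pi_{r_+}$ by a dilation and adds $1$ to $v$. So $m_+=m_-+1$.

The moduli of the annuli stay in a compact subset of $(0,\infty)$. The Poincaré and trace inequalities therefore give
$$\|v_+-m_+\|_{L^2[-2,-1]}\to0,\qquad\|v_-\circ\zeta-m_-\|_{L^2[-2,-1]}\to0.$$
But $v_+=v_-\circ\zeta$ on $[-2,-1]$. This contradicts $m_+-m_-=1$. ∎
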